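\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Limits of a Lagrangian discretization beyond shocks]{Limits of a Hamiltonian particle discretization for barotropic fluids beyond shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

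\begin{document}

\begin{abstract}
Hamiltonian particle methods approximate the barotropic Euler equations as long as the solution is smooth. We study their limits at later times. The system we consider is the Moreau--Yosida discretization of Gallou\"et, M\'erigot and Natale, supplemented with an arbitrarily weak short-range repulsion. In dimension $d\geq2$ and for adiabatic exponents $1<\gamma\leq1+2/d$, we prove that every dissipative solution is the limit of exact trajectories issued from well-prepared data. This includes all entropy solutions with shocks and all energy-admissible solutions built by convex integration. Conversely, the dissipative solutions are the only limits without a defect in the potential energy. No noise, friction or external force is used. All particles have the same mass except for one light particle, which has vanishing initial energy, carries the whole Reynolds stress, and absorbs the energy lost in shocks.
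\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T=\R^d/\Z^d$, with $d\geq2$, the density $\rho$ and the momentum $J=\rho u$ of a polytropic fluid satisfy
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\partial_tJ+\dv\left(J\otimes J/\rho\right)+\nabla P(\rho)=0\,,\\[2pt]
\partial_t\rho+\dv J=0\,.
\end{array}\right.
\end{equation}
The pressure and the internal energy are
\begin{equation}\label{eq:gamma}
P(r)=r^\gamma\,,\qquad U(r)=\frac{r^\gamma}{\gamma-1}\,,\qquad 1<\gamma\leq1+\frac2d\,.
\end{equation}
This range contains the ideal gases in dimension three and the shallow water equations in dimension two. The total energy is
\[
E(\rho,J)\coloneqq\int_{\T}\frac{|J|^2}{2\rho}\,\ed x+\mc U(\rho)\,,\qquad \mc U(\rho)\coloneqq\int_{\T}U(\rho)\,\ed x\,,
\]
with $\mc U=+\infty$ on measures that are not absolutely continuous. Throughout the paper $(\rho_0,J_0)$ is an initial datum with mass one and finite energy $E_0$.

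Smooth solutions conserve $E$, and they can be approximated by Hamiltonian systems of particles. However, they typically develop shocks, after which $E$ decreases and weak solutions need not be unique. The particles, on the other hand, exist for all times and conserve their energy. The aim of this paper is to determine what they can converge to.

\subsection{Space discretization}

Consider $N$ particles with masses $m_i>0$ and distinct positions $x_i\in\T$, which we lift to $\R^d$ when convenient, and let
\[
\rho_N\coloneqq\sum_im_i\delta_{x_i}\,,\qquad J_N\coloneqq\sum_im_i\dot x_i\delta_{x_i}\,.
\]
Following Gallou\"et, M\'erigot and Natale \cite{GMN}, their internal energy is defined as the Moreau--Yosida regularization of $\mc U$ for the Wasserstein distance $W_2$,
\begin{equation}\label{eq:my}
\mc F_\eps(x)\coloneqq\min_{\varrho}\ \frac{W_2^2(\rho_N,\varrho)}{2\eps}+\mc U(\varrho)\,.
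\end{equation}
The minimizer is unique and is denoted by $\rho_N^\eps$. The energy $\mc F_\eps$ is not differentiable where two particles meet. We keep the particles apart by a repulsive core of strength $\kappa>0$ and range $a\in(0,1/4)$:
\begin{equation}\label{eq:core}
\mc C(x)\coloneqq\kappa\sum_{i<j}\Phi\Big(\frac{\operatorname{dist}(x_i,x_j)}{a}\Big)\,,\qquad\Phi(r)\coloneqq\Big(\frac1r-1\Big)_+^2\,.
\end{equation}
The dynamics is given by Newton's equations
\begin{equation}\label{eq:newton}
m_i\ddot x_i=-\nabla_{x_i}(\mc F_\eps+\mc C)(x)\,.
\end{equation}
They have a unique global solution (see Lemma \ref{lem:my}), are reversible in time, and conserve
\[
\mc H_N\coloneqq\sum_i\frac{m_i|\dot x_i|^2}2+\mc U(\rho_N^\eps)+\mc D_N\,,\qquad
\mc D_N\coloneqq\frac{W_2^2(\rho_N,\rho_N^\eps)}{2\eps}+\mc C\,.
\]
The term $\mc D_N$ is the part of the potential energy that has no counterpart in the fluid. For $\kappa=0$, system \eqref{eq:newton} is the periodic version of the space discretization in \cite{GMN}.

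\begin{definition}
A sequence of solutions of \eqref{eq:newton} is \emph{well prepared} if $\eps\to0$, $\kappa N\to0$, the measures $(\rho_N,J_N)(0)$ converge weakly to $(\rho_0,J_0)$, and $\mc H_N\to E_0$.
\end{definition}

\subsection{Dissipative solutions}

The limits will be described by the following standard relaxation of \eqref{eq:euler}.

\begin{definition}\label{def:diss}
Let $0<T_*\leq\infty$. A \emph{dissipative solution} is a weakly continuous curve $t\in[0,T_*)\mapsto(\rho,J)(t)\in L^\gamma\times L^{2\gamma/(\gamma+1)}$, starting from $(\rho_0,J_0)$ and with $\rho\geq0$, for which there exists a weak-$*$ measurable family of measures $R(t)$, with values in positive semi-definite symmetric matrices, such that
\begin{equation}\label{eq:reynolds}
\partial_t\rho+\dv J=0\,,\qquad\partial_tJ+\dv(J\otimes J/\rho)+\nabla P(\rho)+\dv R=0
\end{equation}
in the sense of distributions, and
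\begin{equation}\label{eq:enineq}
E(\rho(t),J(t))+\frac12\int_{\T}\tr R(t)\leq E_0\qquad\text{for a.e. }t\,.
\end{equation}
\end{definition}

Every weak solution whose energy does not exceed $E_0$ is dissipative, with Reynolds stress $R=0$. This covers entropy solutions with shocks, and the admissible solutions obtained by convex integration in \cite{DS,CDK}. In the range \eqref{eq:gamma}, the solutions constructed in \cite{BFH} for $d=2,3$ and arbitrary data of finite energy also satisfy Definition \ref{def:diss}, with $T_*=\infty$.

\subsection{Relation with previous works and convergence results}

The discretization \eqref{eq:my} descends from the schemes of Brenier \cite{Br} and of Gallou\"et and M\'erigot \cite{GM} for incompressible fluids. In \cite{GMN} it is shown to converge to smooth solutions of \eqref{eq:euler}, with a rate, by a modulated energy argument. Results of the same type are known for moderately interacting particles \cite{Oe} and for smoothed particle hydrodynamics \cite{FW}. At positive temperature, the Euler equations were derived from Hamiltonian dynamics with weak noise in \cite{OVY}; see \cite{PS} for a recent review. All these results stop at the first singularity. After that time, conservative schemes are expected to oscillate and to miss the entropy solution, as happens in the integrable examples discussed by Lax \cite{Lax}.

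Our main result shows that, for system \eqref{eq:newton}, no dissipative solution is excluded.

\begin{theorem}\label{th:main}
Let $(\rho,J)$ be a dissipative solution on $[0,T_*)$. For $n\in\mathbb N$ set $h=1/n$, and let $\eps,a,\kappa$ be any positive functions of $n$ such that
\begin{equation}\label{eq:scaling}
\eps\to0\,,\qquad\frac{h}{\eps^{(d+2)/2}}\to0\,,\qquad\frac ah\to0\,,\qquad\frac\kappa{h^d}\to0\,.
\end{equation}
Consider $n^d$ \emph{heavy} particles of mass $h^d$ and one \emph{light} particle of mass $\mu_n$. There exist $\mu_n^*>0$ such that, whenever $0<\mu_n\leq\mu_n^*$, system \eqref{eq:newton} has a well-prepared sequence of solutions with the following properties:
\begin{enumerate}
\item $(\rho_N,J_N)(t)$ converges weakly to $(\rho,J)(t)$ for every $t\in[0,T_*)$;
\item $\int_0^T\mc D_N\,\ed t\to0$ for every $T<T_*$;
\item for every $t\in[0,T_*)$, the sum of $\mc F_\eps$ and of the kinetic energy of the heavy particles converges to $E(\rho(t),J(t))$.
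\end{enumerate}
\end{theorem}

In particular, an entropy solution with shocks is the limit of a closed, deterministic and reversible mechanical system. By (3), the heavy particles develop no macroscopic oscillations, and the energy lost by the fluid ends up in the light particle. We are not aware of an earlier published result that determines the limits of a Hamiltonian particle approximation of \eqref{eq:euler} beyond the smooth regime in several dimensions.

The second result is a converse, together with the analogue for \eqref{eq:newton} of the convergence theorem of \cite{GMN}. Here the masses are arbitrary.

\begin{theorem}\label{th:converse}
Every well-prepared sequence has a subsequence along which $(\rho_N,J_N)(t)$ converges weakly, for every $t\geq0$, to a limit $(\rho,J)(t)$. Moreover:
\begin{enumerate}
\item if $\int_0^T\mc D_N\,\ed t\to0$ for every $T<T_*$, then $(\rho,J)$ is a dissipative solution on $[0,T_*)$;
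\item if \eqref{eq:euler} has a smooth solution with positive density on $[0,T]$ starting from $(\rho_0,J_0)$, then it coincides with $(\rho,J)$ on $[0,T]$, and $\int_0^T\mc D_N\,\ed t\to0$.
\end{enumerate}
\end{theorem}

Hence \emph{the limits of well-prepared sequences for which $\mc D_N$ vanishes are exactly the dissipative solutions}. It also follows that convergence for all well-prepared data, which is what a modulated energy argument provides, cannot hold once energy has been dissipated.

\begin{corollary}\label{cor:nonunique}
Let $(\rho,J)$ be a dissipative solution on $[0,T_*)$ with $R=0$. Suppose that $\sup_{t\geq t_1}E(\rho(t),J(t))<E_0$, and that $\rho(t_2)$ is not constant for some $t_2>t_1$. Then, under \eqref{eq:scaling}, there is a continuum of different limits of well-prepared sequences, all equal to $(\rho,J)$ on $[0,t_1]$.
\end{corollary}

The proof of Theorem \ref{th:main} replaces the Reynolds stress by a framework of bars under compression. We place the heavy particles on a lattice transported by a smooth approximation of $(\rho,J)$. The forces needed to keep them there can be written as non-negative thrusts along bars joining nearby particles. A fast particle bouncing between the two ends of a bar exerts such a thrust, equal to twice its energy divided by the length of the bar. The resulting constraint on the total thrust turns out to be precisely \eqref{eq:enineq}. Therefore a single particle can serve all the bars in turn, and a fixed point argument shows that its schedule is realized by an exact trajectory.

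Several ingredients are borrowed. The reduction to smooth strict subsolutions comes from convex integration \cite{DS,SW}, and the decomposition of a positive matrix into matrices of rank one goes back to Nash \cite{Na}. The existence of orbits visiting small scatterers in a prescribed order is classical for fixed centres \cite{BM,Bo}. The idea of steering slow variables by switching between fast periodic orbits is due to Gelfreich and Turaev \cite{GT} and to Br\"annstr\"om, De Simone and Gelfreich \cite{BG,BDG}. Their theorems concern a fixed smooth Hamiltonian, and we give a direct proof adapted to \eqref{eq:newton}. What is new here is that the averaged forces obtained in this way span all the Reynolds stresses allowed by the energy, uniformly in the continuum limit.

\begin{remark}[Scope]
The core may be as weak as one likes, and its range is only required to be small compared with the distance between particles. Nevertheless, both the core and the light particle are essential in the proof. We do not obtain Theorem \ref{th:main} for $\kappa=0$, that is for the unmodified scheme of \cite{GMN}, nor for equal masses. The bound $\mu_n^*$ is not quantitative. The initial state of the light particle is carefully tuned, so the theorem says nothing about typical data.
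\end{remark}

\section{Moreau--Yosida regularization}\label{sec:my}

This section contains the properties of $\mc F_\eps$ that we need. The first ones hold for all configurations, and the last one is a consistency estimate on deformed lattices.

We recall the dual description of \eqref{eq:my}; see \cite{GMN,Sa} for the case of a bounded domain. The Legendre transform $U^*(s)=c_\gamma s_+^{\gamma/(\gamma-1)}$ has a locally Lipschitz derivative, since $\gamma\leq2$. For $w\in\R^N$ let
\[
\psi_w(y)\coloneqq\max_{i,\ k\in\Z^d}\Big(w_i-\frac{|y-x_i-k|^2}{2\eps}\Big)\,.
\]
The Laguerre cell $K_i\subset x_i+[-\frac12,\frac12]^d$ is the polytope on which the maximum is attained at $(i,0)$. Then
\begin{equation}\label{eq:dual}
\mc F_\eps(x)=\max_w\ \sum_im_iw_i-\int_{\T}U^*(\psi_w)\,\ed y\,.
\end{equation}
Indeed, the inequality $\geq$ follows from the definitions of $\psi_w$ and $U^*$. At a maximizer, the density $(U^*)'(\psi_w)$ gives mass $m_i$ to $K_i$, and it realizes the equality. Consequently
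\begin{equation}\label{eq:grad}
\rho_N^\eps=(U^*)'(\psi_w)\,,\qquad\nabla_{x_i}\mc F_\eps=m_i\frac{x_i-b_i}\eps\,,\qquad b_i\coloneqq\frac1{m_i}\int_{K_i}y\,\rho_N^\eps\,\ed y\,.
\end{equation}

\begin{lemma}\label{lem:my}
\begin{enumerate}
\item The barycenters $b_i$ are locally Lipschitz functions on the set of configurations of distinct points. They satisfy $|x_i-b_i|\leq\sqrt d/2$ and
\begin{equation}\label{eq:mono}
(b_i-b_j+k)\cdot(x_i-x_j+k)\geq0\qquad\forall\,i,j\,,\ \forall\,k\in\Z^d\,.
\end{equation}
\item For every smooth periodic vector field $\varphi$,
\[
\Big|\sum_i\nabla_{x_i}\mc F_\eps\cdot\varphi(x_i)+\int_{\T}P(\rho_N^\eps)\dv\varphi\,\ed y\Big|\leq\|\nabla\varphi\|_\infty\frac{W_2^2(\rho_N,\rho_N^\eps)}\eps\,.
\]
\item Fix $\eps$ and $m_1,\dots,m_N$, and add a particle of mass $\mu$ at any further point. As $\mu\to0$, the quantities $\mc F_\eps$, $W_2(\rho_N,\rho_N^\eps)$ and $b_1,\dots,b_N$ converge to their values in the absence of this particle. The convergence is uniform with respect to its position, and for $(x_1,\dots,x_N)$ in a compact set of configurations of distinct points.
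\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since the points are distinct, the half-spaces defining $K_i$ depend in a locally Lipschitz way on $(x,w)$. So do $M_i\coloneqq\int_{K_i}(U^*)'(\psi_w)$ and $\int_{K_i}y\,(U^*)'(\psi_w)$. Let $G(w)=\int U^*(\psi_w)$. On the cell $K_i$ associated with $w$ we have $\psi_{w'}\geq\psi_w+w_i'-w_i$. At a solution of $M=m$, the function $\psi_w$ is positive on an open subset of each cell. Hence, in a neighbourhood of this solution,
\[
G(w')\geq G(w)+M\cdot(w'-w)+c\,|w'-w|^2\,,\qquad c>0\,.
\]
The solution $w$ of $M(x,w)=m$ is therefore locally Lipschitz in $x$, and so is $b_i$. The two inequalities hold with $b_i,b_j$ replaced by arbitrary points of $K_i,K_j$, and we average them.

(2) We have $P(\rho_N^\eps)=U^*(\psi_w)$, and so $\nabla P(\rho_N^\eps)=\rho_N^\eps(x_i-y)/\eps$ on $K_i$. The expression to be estimated is thus $\eps^{-1}\sum_i\int_{K_i}(x_i-y)\cdot(\varphi(x_i)-\varphi(y))\rho_N^\eps\,\ed y$.

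(3) Take $\mu\to0$ and a convergent sequence of configurations. A multiple of the limit minimizer is a competitor in \eqref{eq:my}. By lower semi-continuity and uniqueness, the values of \eqref{eq:my} converge and the minimizers converge weakly. The limit minimizer is absolutely continuous, so its optimal plan to $\rho_N$ is unique, and the optimal plans converge to it. This gives the convergence of the barycenters.
\end{proof}

Conservation of $\mc H_N$ bounds the velocities and keeps the particles apart. By the first point, the solutions of \eqref{eq:newton} are then unique and global.

We label the heavy particles by $\omega\in h\Z^d$, with the convention $x_{\omega+k}=x_\omega+k$ for $k\in\Z^d$. Sums over $\omega$ run over one period.

\begin{lemma}\label{lem:consistency}
Let $\bar\rho$ be a smooth positive probability density, and let $X$ be a smooth diffeomorphism of $\T$, homotopic to the identity, that pushes the Lebesgue measure to $\bar\rho$. Set $\phi=U'(\bar\rho)$ and $Z=(\mathrm{Id}+\eps\nabla\phi)\circ X$, and place particles of mass $h^d$ at the points $x_\omega=Z(\omega)$. Then, for small $\eps$ and $h$,
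\begin{gather*}
W_2(\rho_N,\rho_N^\eps)\leq C(h+\eps)\,,\qquad|\mc F_\eps(x)-\mc U(\bar\rho)|\leq C(h^2/\eps+\eps)\,,\\
\max_\omega\Big|\frac{x_\omega-b_\omega}\eps-\nabla\phi(X(\omega))\Big|\leq C\,\frac{h^{2/(d+2)}}\eps\,.
\end{gather*}
The constant is uniform when $(\bar\rho,X)$ depends smoothly on $t\in[0,T]$.
\end{lemma}

\begin{proof}
We regard $x$ as a function on $[0,1)^d$, equal to $x_\omega$ on the cube $\omega+[0,h)^d$. Let $Y$ be a map that pushes the Lebesgue measure on each cube to the restriction of $\rho_N^\eps$ to $K_\omega$. With $L^2$ norms on $[0,1)^d$, minimality and the convexity of $U$ give
\begin{equation}\label{eq:two}
\frac{\|x-Y\|^2}{2\eps}+\mc U(\rho_N^\eps)\leq\frac{\|x-X\|^2}{2\eps}+\mc U(\bar\rho)\,,\qquad
\mc U(\rho_N^\eps)\geq\mc U(\bar\rho)+\int\big(\phi(Y)-\phi(X)\big)\,.
\end{equation}
Hence $\int Q(x,Y)\leq\int Q(x,X)$, where $Q(x,y)=\frac12|x-y|^2+\eps\phi(y)$. For small $\eps$, the Hessian of $Q(x,\cdot)$ lies between $\frac12I$ and $2I$. Its minimizer is $S(x)$, where $S=(\mathrm{Id}+\eps\nabla\phi)^{-1}$ is $2$-Lipschitz. Since $|X-S(x)|\leq Ch$, we obtain $\|Y-S(x)\|\leq Ch$. Together with \eqref{eq:two} and $|x-X|\leq C(h+\eps)$, this proves the first two estimates.

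Now let $r_\omega=b_\omega-S(x_\omega)=b_\omega-X(\omega)$. By Jensen's inequality $h^d\sum|r_\omega|^2\leq Ch^2$, and by \eqref{eq:mono}
\[
r_{\omega'}\cdot v\geq r_\omega\cdot v-2|v|^2\,,\qquad v=x_{\omega'}-x_\omega\,.
\]
Let $D=|r_\omega|$, which is bounded. If $|v-r_\omega/10|\leq D/100$, the last inequality implies $|r_{\omega'}|\geq D/2$. When $D/h$ is larger than a constant, there are at least $c(D/h)^d$ such particles $\omega'$. In all cases $D^{d+2}\leq Ch^2$. We conclude by observing that $x_\omega-b_\omega=\eps\nabla\phi(X(\omega))-r_\omega$.
\end{proof}

\section{Modulated energy and limit equations}

In this section we pass to the limit in an arbitrary well-prepared sequence.

\begin{proof}[Proof of Theorem \ref{th:converse}]
\step{Step 1: Discrete momentum equation}
We have $r|\Phi'(r)|\leq3\Phi(r)+\mathbf 1_{r<1}$. Divide the torus into equal cubes of diameter between $a/4$ and $a/2$, and let $N_Q$ be the number of particles in the cube $Q$. The number of pairs at distance less than $a$ is at most $C\sum_QN_Q^2$. This is at most $C(N+\mc C/\kappa)$, because $\Phi\geq1$ on $(0,1/2]$. It follows that $|\sum_i\nabla_{x_i}\mc C\cdot\varphi(x_i)|\leq C\|\nabla\varphi\|_\infty(\mc C+\kappa N)$. Using Lemma \ref{lem:my}(2), we get
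\begin{equation}\label{eq:weakN}
\Big|\frac{\ed}{\ed t}\int\varphi\cdot\ed J_N-\sum_im_i\dot x_i\otimes\dot x_i:\nabla\varphi(x_i)-\int P(\rho_N^\eps)\dv\varphi\Big|\leq C\|\nabla\varphi\|_\infty(\mc D_N+\kappa N)\,.
\end{equation}

\step{Step 2: Compactness}
The continuity equation holds exactly. Together with \eqref{eq:weakN} and the bound on $\mc H_N$, it shows that $(\rho_N,J_N)$ is equicontinuous in time for the weak topology. We extract a subsequence converging for every $t$. Since $W_2^2(\rho_N,\rho_N^\eps)\leq C\eps$, the densities $\rho_N^\eps(t)$ converge weakly in $L^\gamma$ to $\rho(t)$. The limit has energy at most $E_0$ and is weakly continuous in $L^\gamma\times L^{2\gamma/(\gamma+1)}$. Along a further subsequence, in the weak-$*$ sense,
\[
\sum_im_i\dot x_i\otimes\dot x_i\,\delta_{x_i}\rightharpoonup\frac{J\otimes J}\rho+R_1\,,\qquad P(\rho_N^\eps)\rightharpoonup P(\rho)+R_2\,,\qquad\mc D_N\rightharpoonup\mc D\,,
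\]
where $R_1\geq0$ and $R_2\geq0$ by convexity. Conservation of energy gives
\begin{equation}\label{eq:limenergy}
E(\rho,J)+\frac12\int\tr R_1+\frac1{\gamma-1}\int R_2+\mc D=E_0\qquad\text{for a.e. }t\,.
\end{equation}
By \eqref{eq:weakN}, the system \eqref{eq:reynolds} holds with $R=R_1+R_2I$, up to an error bounded by $C\int\mc D\,\|\nabla\varphi\|_\infty\,\ed t$ for a test function $\varphi$. If $\mc D=0$, then \eqref{eq:limenergy} implies \eqref{eq:enineq}, because $1/(\gamma-1)\geq d/2$. This proves (1).

\step{Step 3: Gr\"onwall's argument}
The rest is the classical relative energy computation \cite{Da,GSW}. Let $(\hat\rho,\hat u)$ be the smooth solution. Write $u=J/\rho$ and $U(r|s)=U(r)-U(s)-U'(s)(r-s)$, and set
\begin{align*}
\mc E&\coloneqq E_0-E(\rho,J)+\int\Big(\frac{\rho|u-\hat u|^2}2+U(\rho|\hat\rho)\Big)\\
&=E_0-\int J\cdot\hat u+\int\rho\Big(\frac{|\hat u|^2}2-U'(\hat\rho)\Big)+\int P(\hat\rho)\,.
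\end{align*}
Differentiating the second expression, we find
\[
\frac{\ed\mc E}{\ed t}\leq-\int\Big(\rho\,(u-\hat u)\otimes(u-\hat u)+(\gamma-1)U(\rho|\hat\rho)I+R\Big):\nabla\hat u+C\mc D\,.
\]
By \eqref{eq:limenergy}, the right-hand side is at most $C\mc E$. Since $\mc E(0)=0$, we get $\mc E=0$ on $[0,T]$. Then $(\rho,J)=(\hat\rho,\hat\rho\hat u)$, and $\mc D=0$ by \eqref{eq:limenergy}.
\end{proof}

\section{Representation of the Reynolds stress by bars}\label{sec:bars}

In this section we construct the trajectories that the heavy particles will follow, and the thrusts needed to keep them on these trajectories.

A \emph{strict subsolution} with energy $\mathsf E$ is a smooth solution $(\bar\rho,\bar J,\bar R)$ of \eqref{eq:reynolds} on $[0,T]\times\T$ such that $\bar\rho$ is a positive probability density, $\bar R$ is positive definite, and
\begin{equation}\label{eq:strict}
E(\bar\rho(t),\bar J(t))+\frac12\int_{\T}\tr\bar R(t)=\mathsf E\qquad\forall\,t\in[0,T]\,.
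\end{equation}

\begin{lemma}\label{lem:smoothing}
Let $(\rho,J)$ be a dissipative solution on $[0,T_*)$. There are strict subsolutions $(\bar\rho^l,\bar J^l,\bar R^l)$ on intervals $[0,T_l]$, with $T_l\to T_*$ and energies $\mathsf E^l\to E_0$, such that for every $t<T_*$
\[
(\bar\rho^l,\bar J^l)(t)\rightharpoonup(\rho,J)(t)\,,\qquad E(\bar\rho^l(t),\bar J^l(t))\to E(\rho(t),J(t))\,.
\]
\end{lemma}

\begin{proof}
Choose $T_l\uparrow T_*$ with $T_l<T_*$. Let $G_l$ be the heat kernel on $\T$ at time $1/l$. Denote by $\sharp$ the convolution with $G_l$ in space, followed by a smooth average over the times in $(t,t+\tau_l)$. Set $(\bar\rho,\bar J)=(\rho,J)^\sharp$, which is smooth with $\bar\rho>0$. It solves \eqref{eq:reynolds} with the stress
\[
\tilde R=\big(J\otimes J/\rho+P(\rho)I+R\big)^\sharp-\bar J\otimes\bar J/\bar\rho-P(\bar\rho)I\,,
\]
and $\tilde R\geq0$ by Jensen's inequality. Taking the trace,
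\begin{equation}\label{eq:jensen}
E(\bar\rho,\bar J)+\frac12\int\tr\tilde R=\Big(E(\rho,J)+\frac12\int\tr R\Big)^\sharp-\Big(1-\frac{d(\gamma-1)}2\Big)\Big(\mc U(\rho)^\sharp-\mc U(\bar\rho)\Big)\leq E_0\,.
\end{equation}
We obtain \eqref{eq:strict} with $\mathsf E=E_0+1/l$ by setting $\bar R=\tilde R+c(t)I$ for a smooth function $c>0$. This does not change the equations.

For each $t$, the energy of $G_l*(\rho,J)(t)$ converges to that of $(\rho,J)(t)$, by Jensen's inequality and lower semi-continuity. The function $G_l*(\rho,J)$ is continuous in $(t,x)$ and has positive density. It is therefore enough to take $\tau_l$ so small that the time average changes this function and its energy by at most $1/l$, uniformly on $[0,T_l]$.
\end{proof}

Until the end of Section \ref{sec:light} we fix a strict subsolution, and we assume \eqref{eq:scaling}. In the present section, the constants depend only on the subsolution, and $o(1)$ refers to the limit $n\to\infty$, uniformly in $t$ and $\omega$.

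By Moser's theorem \cite{Mo}, there is a smooth diffeomorphism, isotopic to the identity, that pushes the Lebesgue measure to $\bar\rho(0)$. Composing it with the flow of $\bar J/\bar\rho$, we obtain a smooth family $X(t,\cdot)$ that pushes the Lebesgue measure to $\bar\rho(t)$ and satisfies
\begin{equation}\label{eq:lagr}
\partial_t^2X+\nabla U'(\bar\rho)\circ X=-\frac{\dv\bar R}{\bar\rho}\circ X\,.
\end{equation}
Let $Z(t,\cdot)$ be as in Lemma \ref{lem:consistency}. The \emph{reference trajectories} are
\[
\bar x_\omega(t)\coloneqq Z(t,\omega)-g(t)\,,\qquad\ddot g=h^d\sum_\omega\partial_t^2Z(t,\omega)\,,\quad g(0)=\dot g(0)=0\,.
\]
Since $\int\partial_t^2X\,\ed\omega=\frac{\ed}{\ed t}\int\bar J=0$, the correction $g$ is $o(1)$ in $C^2$. The energy $\mc F_\eps$ is invariant under translations. Hence Lemma \ref{lem:consistency}, \eqref{eq:scaling} and \eqref{eq:lagr} give
\begin{equation}\label{eq:needed}
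F_\omega\coloneqq h^d\ddot{\bar x}_\omega+\nabla_{x_\omega}\mc F_\eps(\bar x)=-h^d\Big(\frac{\dv\bar R}{\bar\rho}\circ X(\omega)+o(1)\Big)\,,\qquad\sum_\omega F_\omega=0\,.
\end{equation}
The energy left for the light particle is
\begin{equation}\label{eq:e}
e(x,v)\coloneqq\mathsf E-\frac{h^d}2\sum_\omega|v_\omega|^2-\mc F_\eps(x)\,,\qquad\bar e\coloneqq e(\bar x,\dot{\bar x})=\frac12\int\tr\bar R+o(1)\,.
\end{equation}

We now define the bars. Fix $c_0>0$ such that $Q_1\coloneqq\bar R-c_0I$ is positive definite, and let $Q_2\coloneqq I$. Let $\mc Z_0=\{0,1\}^d\setminus\{0\}$ be the set of edge vectors of the standard (Kuhn) triangulation of $\Z^d$. There exist a finite set $\mc Z\supset\mc Z_0$ of pairwise non-parallel primitive vectors of $\Z^d$ and smooth functions $r^j_z(t,\omega)\geq0$, positive for $z\in\mc Z_0$, such that
\begin{equation}\label{eq:nash}
\frac{Q_j}{\bar\rho}\circ X=\sum_{z\in\mc Z}r^j_z\ \partial_zX\otimes\partial_zX\,,\qquad j=1,2\,,
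\end{equation}
where $\partial_z=z\cdot\nabla_\omega$. To see this, conjugate by $(\nabla X)^{-1}$ and subtract a small multiple of $\sum_{\mc Z_0}z\otimes z$. Rational directions are dense, so every positive definite matrix has a neighbourhood whose elements are positive combinations, with smooth coefficients, of finitely many matrices $z\otimes z$. A partition of unity then yields \eqref{eq:nash}. Testing \eqref{eq:nash} with the gradient of a vector field and changing variables, we find
\begin{equation}\label{eq:piola}
\frac{\dv Q_j}{\bar\rho}\circ X=\sum_z\partial_z\big(r_z^j\,\partial_zX\big)\,,\qquad\int\tr Q_j\,\ed x=\sum_z\int r_z^j\,|\partial_zX|^2\,\ed\omega\,.
\end{equation}

A \emph{bar} is a pair $\beta=(\omega,z)$, with $z\in\mc Z$ and $\omega$ taken modulo $\Z^d$. It joins $x_\omega$ to $x_{\omega+hz}$ and has length $L_\beta(x)=|x_{\omega+hz}-x_\omega|$. For $f\geq0$, the system of forces $f\nabla L_\beta$ pushes its two ends apart with intensity $f$. The vectors $z$ are primitive and $X$ is a smooth diffeomorphism. Hence there are constants $c,C,\theta_0>0$ such that, for large $n$, the configurations $\bar x(t)$ have the following open property:
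\begin{itemize}
\item[(G)] Any two particles are at distance greater than $ch$. Each bar is shorter than $Ch$, and is at distance greater than $ch$ from all particles other than its ends. If $z\neq z'$ belong to $\pm\mc Z$, the angle between $x_\omega-x_{\omega-hz}$ and $x_{\omega+hz'}-x_\omega$ is greater than $\theta_0$.
\end{itemize}

The next lemma is a uniform rigidity estimate for this framework.

\begin{lemma}\label{lem:rigid}
Let $n$ be large, and let $p_\omega\in\R^d$ satisfy $\sum_\omega p_\omega=0$. For every $t$ there are real numbers $f_\beta$, vanishing unless $z\in\mc Z_0$, such that
\[
\sum_\beta f_\beta\nabla L_\beta(\bar x(t))=h^dp\,,\qquad|f_\beta|\leq Ch^{d-1}\max_\omega|p_\omega|\,.
\]
\end{lemma}

\begin{proof}
By duality, it is enough to prove that every periodic displacement $(\psi_\omega)$ satisfies
\begin{equation}\label{eq:korn}
\min_{v\in\R^d}h^d\sum_\omega|\psi_\omega-v|\leq Ch^{d-1}\sum_{\beta:\,z\in\mc Z_0}|\nabla L_\beta\cdot\psi|\,.
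\end{equation}
For small $h$, the bars with $z\in\mc Z_0$ are the edges of a triangulation of $\T$ by uniformly non-degenerate simplices of size $h$. Extend $\psi$ affinely to each simplex, and let $\Sigma$ be its symmetric gradient. If $\beta$ is an edge of a simplex and $\nu$ is its direction, then $\nabla L_\beta\cdot\psi=L_\beta\,\nu\cdot\Sigma\nu$. These numbers determine $\Sigma$ on the simplex, so the right-hand side of \eqref{eq:korn} controls $\|\Sigma\|_{L^1}$. Finally, $\Delta\psi=\dv(2\Sigma-(\tr\Sigma)I)$, and $\nabla\Delta^{-1}$ is the convolution with an integrable kernel. Hence $\|\psi-\int\psi\|_{L^1}\leq C\|\Sigma\|_{L^1}$, which gives \eqref{eq:korn}.
\end{proof}

In the following statement, the function $\ell$ will account for the finite range of the core.

\begin{proposition}\label{prop:bars}
Let $n$ be large, and let $\ell:(0,\infty)\to[-2a,2a]$ be continuous. There are bounded measurable functions $f_\beta:[0,T]\to[0,\infty)$ such that
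\begin{equation}\label{eq:bars}
h^d\ddot{\bar x}=-\nabla\mc F_\eps(\bar x)+\sum_\beta f_\beta\nabla L_\beta(\bar x)\,,\qquad\sum_\beta f_\beta\big(L_\beta(\bar x)-\ell(\bar e)\big)=2\bar e\,.
\end{equation}
\end{proposition}

\begin{proof}
For $\beta=(\omega,z)$, let $\tilde f^j_\beta=h^{d-2}r_z^j(\omega)L_\beta(\bar x)$. The force exerted by these thrusts on the particle $\omega$ is
\[
-h^{d-2}\sum_z\Big(r_z^j(\omega)(\bar x_{\omega+hz}-\bar x_\omega)-r_z^j(\omega-hz)(\bar x_\omega-\bar x_{\omega-hz})\Big)=-h^d\Big(\frac{\dv Q_j}{\bar\rho}\circ X(\omega)+o(1)\Big)\,,
\]
by \eqref{eq:piola}, and the sum of these forces vanishes. We have $\dv Q_1=\dv\bar R$ and $\dv Q_2=0$. By \eqref{eq:needed} and Lemma \ref{lem:rigid}, we can correct $\tilde f^j$ by $o(h^{d-1})$ on the bars with $z\in\mc Z_0$, so as to obtain thrusts $f^j$ with
\[
\sum_\beta f_\beta^1\nabla L_\beta=F\,,\qquad\sum_\beta f_\beta^2\nabla L_\beta=0\,.
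\]
Among the corrections allowed by the lemma we take the one of least Euclidean norm, which is measurable in $t$. On the bars concerned $\tilde f^j_\beta\geq ch^{d-1}$, and therefore $f^j\geq0$. Since $a/h\to0$, the second identity in \eqref{eq:piola} gives
\[
\sum_\beta f_\beta^1(L_\beta-\ell)=\int\tr\bar R-dc_0+o(1)\,,\qquad\sum_\beta f^2_\beta(L_\beta-\ell)=d+o(1)\,.
\]
In view of \eqref{eq:e}, the second equation in \eqref{eq:bars} holds for $f=f^1+c(t)f^2$ with a coefficient $c(t)=c_0+o(1)$, which is positive.
\end{proof}

\section{Motion of the light particle}\label{sec:light}

In this section we show that a single particle can produce the thrusts of Proposition \ref{prop:bars}. We begin with the scattering by one fixed core.

\begin{lemma}\label{lem:scatter}
Consider a particle with kinetic energy $e>0$ and direction $\sigma\in\mathbb S^{d-1}$ that approaches a fixed centre of the potential $\kappa\Phi(|\cdot|/a)$ with impact vector $aq$, where $q\perp\sigma$ and $|q|<1$.
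\begin{enumerate}
\item The map from $q$ to the outgoing direction is a homeomorphism onto $\mathbb S^{d-1}\setminus\{\sigma\}$. Its inverse $B_{e,\sigma}$ is jointly continuous in all variables. If $\sigma'$ makes an angle $\chi$ with $\sigma$, then $|B_{e,\sigma}(\sigma')|\leq\cos(\chi/2)$.
\item If $q=0$, the time spent in the core is $2a-\ell(e)$ divided by the initial speed, where $\ell$ is a smooth function with $|\ell|\leq2a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The particle is deflected in the plane of $\sigma$ and $q$, towards $q$. The deflection angle is
\[
\chi=\pi-2\int_0^{u_*}\frac{|q|\,\ed u}{\sqrt{1-|q|^2u^2-(\kappa/e)(u-1)_+^2}}=2\Big(\arctan\zeta-\lambda\arctan\frac\zeta\lambda\Big)\,,
\]
where $u_*$ is the zero of the denominator, $\zeta=\sqrt{1-|q|^2}/|q|$ and $\lambda=|q|/\sqrt{|q|^2+\kappa/e}\in(0,1)$. This expression is increasing in $\zeta$ and decreasing in $\lambda$. Hence it decreases strictly from $\pi$ to $0$ as $|q|$ goes from $0$ to $1$. Moreover $\chi\leq2\arctan\zeta=2\arccos|q|$. This proves (1).

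For (2), let $r_*$ be the turning point, so that $\ell=2a(1-I)$ with
\[
I=\int_{r_*}^1\frac{\ed r}{\sqrt{1-\kappa\Phi(r)/e}}=\int_0^{\pi/2}\frac{\sqrt{e/\kappa}\ \ed\vartheta}{(1+\sqrt{e/\kappa}\,\sin\vartheta)^2}\,.
\]
The second expression is smooth in $e$. Since $\Phi$ is convex, $\kappa\Phi(r)/e\leq(1-r)/(1-r_*)$ on $[r_*,1]$, and the first expression is at most $2$.
\end{proof}

\begin{proposition}\label{prop:light}
Fix $n$ large enough, and let $T'<T$. For every sufficiently small $\mu$, the system \eqref{eq:newton} with $n^d$ particles of mass $h^d$ and one of mass $\mu$ has a solution of energy $\mathsf E$ such that, as $\mu\to0$,
\[
\sup_{[0,T']}\max_\omega\big(|x_\omega-\bar x_\omega|+|\dot x_\omega-\dot{\bar x}_\omega|\big)\to0\,,\qquad\limsup\int_0^{T'}\mc C\,\ed t\leq C\,\frac ah\,.
\]
The constant $C$ depends only on the subsolution.
\end{proposition}

\begin{proof}
In this proof $n,\eps,a,\kappa$ are fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\mu\to0$, while $c$ and $C$ do not depend on $n$. We denote by $y$ the position of the light particle, and we call $\xi=(t,x,v)$ the \emph{slow state}, where $x$ and $v$ are the positions and velocities of the heavy particles.

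\step{Step 1: Averaged system and itinerary}
Let $f_\beta$ be given by Proposition \ref{prop:bars}, with $\ell$ as in Lemma \ref{lem:scatter}. For each bar we define the vector field
\[
A_\beta(\xi)\coloneqq\frac{L_\beta(x)-\ell(e)}{\sqrt{2e}}\,\big(1,\ v,\ -h^{-d}\nabla\mc F_\eps(x)\big)+\big(0,\ 0,\ h^{-d}\sqrt{2e}\ \nabla L_\beta(x)\big)\,,
\]
where $e=e(x,v)$. We introduce a new time $s\in[0,S]$ by $\ed s/\ed t=\sum_\beta f_\beta/\sqrt{2\bar e}$. By \eqref{eq:bars}, this ratio is bounded from above and from below. Set $\pi_\beta=f_\beta/\sum_{\beta'}f_{\beta'}$. The two equations \eqref{eq:bars} say precisely that $\bar\xi(s)=(t,\bar x,\dot{\bar x})$ solves
\begin{equation}\label{eq:averaged}
\frac{\ed\xi}{\ed s}=\sum_\beta\pi_\beta(s)A_\beta(\xi)\,.
\end{equation}
Fix $\delta>0$ such that, within distance $2\delta$ of the curve $\bar\xi$, property (G) holds and $e$ stays in a compact subset of $(0,\infty)$. By Lemma \ref{lem:my}(1), the fields $A_\beta$ are Lipschitz on this neighbourhood.

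An \emph{itinerary} is a sequence $\omega_0,\dots,\omega_M\in h\Z^d$, with $M=\lfloor S/\sqrt\mu\rfloor$, whose steps $(\omega_k-\omega_{k-1})/h$ belong to $\pm\mc Z$ and such that no two consecutive steps are equal. Going back and forth along a bar is allowed. Any bar can be reached from any other in $O(1)$ steps: if a lattice path contains two consecutive steps $z,z$, we replace them by $z,z',-z',z$ with $z'$ not parallel to $z$.

We choose the itinerary as follows. Divide $[0,S]$ into intervals $\mc I$ with length of order $\mu^{1/4}$. During the steps $k$ with $k\sqrt\mu\in\mc I$, we visit every bar $\beta$ in turn, and go back and forth along it for a \emph{block} of $\mu^{-1/2}\int_{\mc I}\pi_\beta\,\ed s+O(1)$ steps. We use $O(1)$ further steps to pass from one block to the next.

\step{Step 2: Broken trajectories}
Fix $\theta\in(0,\theta_0/10)$, small compared with the ratio $c/C$ of the constants in (G), and let $r=\cos(\theta_0/8)$. To any choice of parameters
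\[
\alpha_k,q_k\in\R^d\,,\qquad|\alpha_k|\leq\theta\,,\quad|q_k|\leq r\,,\qquad k=1,\dots,M\,,
\]
we associate a trajectory with jumps, made of $M$ \emph{legs}. We start from $\xi=\bar\xi(0)$, with $y$ on the first bar at distance $2a$ from $x_{\omega_0}$. The $k$-th leg starts with $y$ at distance $2a$ from $x_{\omega_{k-1}}$, and consists of the following operations.
\begin{enumerate}
\item[(a)] Project $\xi$ on the closed ball of radius $\delta$ around $\bar\xi((k-1)\sqrt\mu)$, keeping $y-x_{\omega_{k-1}}$ fixed.
\item[(b)] Let $\nu_k$ be the direction of $x_{\omega_k}-x_{\omega_{k-1}}$, and $\sigma_k$ the direction of $\nu_k+\alpha_k$. If $(y-x_{\omega_{k-1}})\cdot\sigma_k<3a/2$, translate $y$ along $\sigma_k$ until equality holds. Give the light particle the direction $\sigma_k$, and the kinetic energy $e_k$ for which the total energy is $\mathsf E$. Set $\Lambda_k=(x_{\omega_k}-y)\cdot\sigma_k$.
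\item[(c)] Follow \eqref{eq:newton} until $(y-x_{\omega_k})\cdot\sigma_k=-2a$. Call $\hat y_k$ the position of the light particle at this time.
\item[(d)] Move the light particle, without changing its velocity, to
\[
y_k^*=x_{\omega_k}-2a\sigma_k+a\Pi_kq_k\,,
\]
where $\Pi_k$ is the orthogonal projection on $\sigma_k^\perp$.
\item[(e)] Follow \eqref{eq:newton} until the light particle leaves the ball of radius $2a$ around $x_{\omega_k}$. Call $\sigma_k^+$ its direction at this time.
\end{enumerate}

We check that this is well defined for small $\mu$. By Lemma \ref{lem:my}(3), $e_k=e(x,v)+o(1)$. A leg lasts a time $O(\sqrt\mu)$. All forces on the heavy particles are bounded during this time, since the energy bounds the distance between $y$ and the heavy particles from below. So $\xi$ changes by $O(\sqrt\mu)$ during a leg, and consequently also in the next operation (a). The acceleration of the light particle due to $\mc F_\eps$ is at most $\sqrt d/(2\eps)$. In the time variable $t/\sqrt\mu$, its motion therefore converges to that of a particle of unit mass among fixed cores. This convergence is uniform in $k$ and in the parameters.

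In (c), the limit motion is a straight segment within distance $C(\theta h+a)$ of the bar. It meets no core, by (G) and (b), provided that $\theta$ and $a/h$ are small. In (e), it is the scattering of Lemma \ref{lem:scatter} with impact vector $a\Pi_kq_k$. The stopping conditions are met transversally. Hence the broken trajectory exists and depends continuously on the parameters. Writing $B_k=B_{e_k,\sigma_k}$, we also have
\begin{equation}\label{eq:approx}
B_k(\sigma_k^+)=\Pi_kq_k+o(1)\,,\qquad\Lambda_k\sigma_k+y_k^*-\hat y_k=x_{\omega_k}-x_{\omega_{k-1}}+\text{(a vector of norm $\leq Ca$)}\,,
\end{equation}
uniformly in $k$ and in the parameters.

\step{Step 3: Fixed point}
We define a continuous map of the parameters by
\[
\alpha_k'\coloneqq\frac{\Lambda_k\sigma_k+y_k^*-\hat y_k}{|\Lambda_k\sigma_k+y_k^*-\hat y_k|}-\nu_k\,,\qquad q_k'\coloneqq\Pi_kq_k+B_k(\sigma_{k+1})-B_k(\sigma_k^+)\quad(k<M)\,,
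\]
and $q_M'\coloneqq0$. By \eqref{eq:approx}, $|\alpha_k'|\leq Ca/h$, which is at most $\theta$ for large $n$. By (G), the angle between $\sigma_k$ and $\sigma_{k+1}$ is at least $\theta_0/2$. Lemma \ref{lem:scatter} and \eqref{eq:approx} then give $|q_k'|\leq\cos(\theta_0/4)+o(1)\leq r$. So the map sends the product of closed balls into itself, and it has a fixed point by Brouwer's theorem.

At a fixed point, $\Lambda_k\sigma_k+y_k^*-\hat y_k$ is parallel to $\sigma_k$. Since $y_k^*-\hat y_k$ is orthogonal to $\sigma_k$, we get $y_k^*=\hat y_k$, and there is no jump in (d). Moreover $q_k=q_k'\in\sigma_k^\perp$, whence $B_k(\sigma_{k+1})=B_k(\sigma_k^+)$ and $\sigma_{k+1}=\sigma_k^+$. The outgoing line of a scattering passes within distance $a$ of the centre. At the end of (e) we thus have $(y-x_{\omega_k})\cdot\sigma_k^+\geq\sqrt3\,a-o(1)>3a/2$. It follows that, if the projection (a) does not move $\xi$, then (b) changes neither the position nor the direction of the light particle. It does not change its speed either, because the total energy is already $\mathsf E$.

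Let $k^*$ be the first leg in which the projection moves $\xi$, with $k^*=M+1$ if there is none. We have shown that the legs $k<k^*$ form an exact solution of \eqref{eq:newton}.

\step{Step 4: Averaging}
We claim that, for every $\eta>0$, there is an integer $m$ with the following property for small $\mu$. If a leg is preceded and followed by at least $m$ legs of the same block, all with indices less than $k^*$, then $|\Pi_kq_k|+|\sigma_k-\nu_k|\leq\eta$.

Otherwise, we can let $m\to\infty$ and $\mu\to0$ and pass to the limit in the time variable $t/\sqrt\mu$. We obtain an orbit that bounces between two fixed cores for all positive and negative times, and that does not lie on the axis joining their centres. Let $y_\perp$ be its component orthogonal to this axis. The cores are repulsive, so $\ddot y_\perp$ is a non-negative multiple of $y_\perp$, and a positive multiple inside a core. Hence $|y_\perp|^2$ is convex and bounded on $\R$, and so it is constant. Its second derivative $2|\dot y_\perp|^2+2y_\perp\cdot\ddot y_\perp$ then vanishes, which forces $y_\perp=0$. This contradiction proves the claim.

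Consider the motion along the axis of a bar $\beta$, with speed $\sqrt{2e/\mu}$. By Lemma \ref{lem:scatter}(2), each leg lasts $\sqrt\mu\,(L_\beta-\ell(e))/\sqrt{2e}$. In two consecutive legs, each end of the bar receives an outward impulse $2\sqrt{2\mu e}$. By the claim and Lemma \ref{lem:my}(3), two consecutive legs as above therefore change the slow state by
\[
2\sqrt\mu\,\big(A_\beta(\xi)+\text{error}\big)\,,
\]
with an error that tends to zero uniformly as $\eta\to0$ and $\mu\to0$. For fixed $m$ there are only $O(\mu^{-1/4})$ other legs, each of which changes $\xi$ by $O(\sqrt\mu)$.

Let $\xi^\mu(k\sqrt\mu)$ be the slow state at the end of the $k$-th leg, for $k<k^*$, and interpolate linearly from $\xi^\mu(0)=\bar\xi(0)$. These curves are uniformly Lipschitz. By the choice of the lengths of the blocks, each of their limit points as $\mu\to0$ solves \eqref{eq:averaged} on its interval of definition. By uniqueness, it coincides with $\bar\xi$. So $\sup|\xi^\mu-\bar\xi|\to0$. In particular this distance is less than $\delta$ for small $\mu$, which means that $k^*=M+1$.

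We have obtained an exact solution on a time interval of length $T+o(1)$, along which the heavy particles converge uniformly to the reference trajectories, together with their velocities. Finally, $\mc C\leq\mathsf E$, and $\mc C$ vanishes unless the light particle is inside a core. On an axial leg, this happens during a fraction $(2a-\ell)/(L_\beta-\ell)\leq Ca/h$ of the time. This gives the last estimate.
\end{proof}

\section{Convergence to a prescribed solution}

It remains to combine the previous results.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(\bar\rho^l,\bar J^l,\bar R^l)$ be the strict subsolutions of Lemma \ref{lem:smoothing}, and choose $T_l'<T_l$ with $T_l'\to T_*$. Fix $l$. As $n\to\infty$, the density and the momentum of the reference trajectories converge weakly to $(\bar\rho^l,\bar J^l)$, uniformly in time. By Lemma \ref{lem:consistency}, their energy converges uniformly to $E(\bar\rho^l,\bar J^l)$, and $W_2^2(\rho_N,\rho_N^\eps)/\eps\to0$.

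We apply Proposition \ref{prop:light} and Lemma \ref{lem:my}(3), noting that the momentum of the light particle is $O(\sqrt\mu)$. We find an integer $n_l$ and, for each $n\geq n_l$, a number $\mu_{n,l}>0$ with the following property. For every $\mu\leq\mu_{n,l}$ there is a solution of \eqref{eq:newton} of energy $\mathsf E^l$ for which each of the three quantities below is at most $1/l$:
\begin{itemize}
\item the bounded Lipschitz distance between $(\rho_N,J_N)(t)$ and $(\bar\rho^l,\bar J^l)(t)$, for all $t\leq T_l'$;
\item the absolute difference between the energy in (3) and $E(\bar\rho^l(t),\bar J^l(t))$, for all $t\leq T_l'$;
\item the integral $\int_0^{T_l'}\mc D_N\,\ed t$.
\end{itemize}
Choose $l(n)\to\infty$ so slowly that $n\geq n_{l(n)}$ for large $n$, and set $\mu_n^*=\mu_{n,l(n)}$. Properties (1)--(3) follow from Lemma \ref{lem:smoothing}. The sequence is well prepared because of (1) at $t=0$, \eqref{eq:scaling}, and $\mathsf E^l\to E_0$.
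\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonunique}]
For $v\in\R^d$ and $t\geq t_1$, the Galilean transforms
\[
(\rho^\pm,J^\pm)(t,x)=(\rho,\,J\pm\rho v)\big(t,\,x\mp(t-t_1)v\big)
\]
are weak solutions of \eqref{eq:euler}. Let $(\rho^v,J^v)$ be their average for $t\geq t_1$, and let it be equal to $(\rho,J)$ for $t\leq t_1$. The two definitions agree at $t=t_1$. For $t>t_1$, this pair solves \eqref{eq:reynolds} with a stress $R\geq0$, which is the difference between the average of the two momentum fluxes and the flux of the average. The computation \eqref{eq:jensen} gives
\[
E(\rho^v,J^v)+\frac12\int\tr R\leq E(\rho,J)+\frac{|v|^2}2\,.
\]
Thus $(\rho^v,J^v)$ is a dissipative solution for small $v$, and it is a limit of well-prepared sequences by Theorem \ref{th:main}. The Fourier coefficient of $\rho^v(t_2)$ at the frequency $k$ is that of $\rho(t_2)$ multiplied by $\cos(2\pi(t_2-t_1)\,k\cdot v)$. Since $\rho(t_2)$ is not constant, we obtain a continuum of different solutions.
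\end{proof}

\begin{remark}[Other regularizations]
Sections \ref{sec:bars} and \ref{sec:light} use only the following properties of $\mc F_\eps$: invariance under translations, accelerations that are bounded and locally Lipschitz, continuity when a light particle is added, and uniform consistency of the forces and of the energy on deformed lattices. They also hold, with $Z=X$, for the energy $\mc U(G_\eps*\rho_N)$ of smoothed particle methods, where $G_\eps$ is a smooth, even and positive approximation of the identity and $h$ is small enough in terms of $\eps$. Points (1) and (3) of Theorem \ref{th:main} therefore hold for this energy as well. For $d=\gamma=2$, all the forces then derive from pair potentials.
\end{remark}

\end{document}
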